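\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\rg}{\textsc{RandomGreedy}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\title{Local Enumeration: The Monotone Case Beyond One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local enumeration asks for all weight-$t$ solutions of an $n$-variate $k$-CNF that has no lighter solution. For $k=3$ and $t=\frac n2$, Gurumukhani, Paturi, Saks and Talebanfard proved the optimal bound $6^{n/4}$ for Not-All-Equal solutions. Later work removed the Not-All-Equal condition and settled all $t\le\frac n2$ up to polynomial factors. Larger thresholds and larger widths remained open, even for monotone formulas.

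We show that a monotone $3$-CNF has at most $10^{n/5}$ minimum-weight solutions, whatever their weight, and that a randomized algorithm lists them in time $\poly(n)\cdot 10^{n/5}$. The bound is \emph{optimal}: it is attained at $t=\frac{3n}{5}$, and only by disjoint cliques on five variables. We also give a bound for monotone formulas of every width and every threshold. For $k=4$ and $t=\frac n2$ it is $1.666^n$, against a construction with $56^{n/8}\approx1.654^n$ solutions.
\end{abstract}

\section{Introduction}

Call a CNF $F$ \emph{$t$-threshold} if none of its satisfying assignments has Hamming weight below $t$, and let $\theta_t(F)$ count those of weight exactly $t$. Listing them is the \emph{local enumeration} problem of Gurumukhani, Paturi, Pudl\'ak, Saks and Talebanfard \cite{GPPST24}. Upper bounds on $\theta_{n/2}$ translate into depth-3 circuit lower bounds for Majority, and for monotone formulas the problem is a hypergraph Tur\'an problem.

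For $3$-CNFs on $n$ variables, \cite{GPPST24} proved $\theta_{n/2}\le 1.598^n$. Gurumukhani, Paturi, Saks and Talebanfard \cite{GPST25} showed that for $t\le\frac n2$ at most $6^{n/4}$ of the weight-$t$ solutions are Not-All-Equal (NAE), and singled out $k=4$ as the next obstacle. The strongest result for $k=3$ is due to Gurumukhani, Kleber, Paturi, Rosin, Saks and Talebanfard \cite{GKPRST26}: every $t$-threshold $3$-CNF satisfies
\begin{equation}\label{eq:known}
\theta_t(F)\le 2^t(3/2)^{(n-t)/2}.
\end{equation}
This is tight up to a constant factor for $\frac n3\le t\le\frac n2$. For large $k$, Lecomte and Ramakrishnan \cite{LR26} found non-monotone formulas with many more solutions than had been conjectured. Their construction leaves the monotone problem open.

\paragraph{Lower bounds from blocks.} Let $\K_b$ consist of all positive $3$-clauses on $b$ variables. Disjoint copies of $\K_b$ give a formula with threshold $t=(1-\frac2b)n$ and $\binom b2^{n/b}$ solutions of that weight. Gurumukhani, K\"unnemann and Paturi \cite{GKP24} conjectured that this is best possible for every $b$. Inequality \eqref{eq:known} covers $b\le4$. The construction is largest at $b=5$, the first open case, where it has $10^{n/5}\approx1.585^n$ solutions. There \eqref{eq:known} gives about $1.644^n$, or about $1.611^n$ if it is applied after a random restriction.

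For $k=4$, Amano \cite{Ama23} showed that blocks of eight variables beat cliques. Take the $14$ affine planes of $\mathbb F_2^3$ as positive clauses. Any five points contain a plane, so disjoint copies of this block give an $\frac n2$-threshold formula with $56^{n/8}$ solutions of weight $\frac n2$. All of them are NAE, since the complement of a plane is a plane.

\subsection{Our Contributions}

Our main result determines the largest number of minimum-weight solutions of a monotone $3$-CNF. It has no NAE condition and no restriction on the threshold.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $0\le t\le n$, and let $F$ be a $t$-threshold monotone $3$-CNF on $n$ variables. Then
\[
\theta_t(F)\le 10^{n/5}.
\]
Equality holds if and only if $t=\frac{3n}5$ and $F$ consists of $\frac n5$ disjoint copies of $\K_5$. A randomized algorithm lists all weight-$t$ solutions in time $\poly(n)\cdot10^{n/5}$, with failure probability at most $2^{-n}$.
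\end{theorem}

This proves the case $b=5$ of the conjecture of \cite{GKP24} for monotone formulas. To our knowledge it is the first optimal bound for width $3$ at a threshold $\alpha n$ with $\frac12<\alpha<1$. Our second result applies to all widths and thresholds. Put
\[
B_k(y)=\exp\int_0^1\ln\bigl(1+y(1+\tau+\dots+\tau^{k-2})\bigr)\,d\tau .
\]

\begin{theorem}\label{thm:allk}
Let $k\ge2$, $0\le t<n$ and $s=n-t$. There is a polynomial-time randomized algorithm which, given a monotone $k$-CNF $F$ on $n$ variables, outputs each inclusion-minimal solution of weight $t$ with probability at least $B_k(t/s)^{-s}$. In particular, if $F$ is $t$-threshold then $\theta_t(F)\le B_k(t/s)^s$.
\end{theorem}

Both theorems assume monotonicity, which \cite{GPST25} and \eqref{eq:known} do not. For formulas with negations we only recover Theorem~\ref{thm:allk} in the limit $t/n\to1$ (Proposition~\ref{prop:neg}). The numerical consequences below are derived in Corollary~\ref{cor:numbers}.

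\paragraph{Depth-3 complexity of Majority.} For monotone $4$-CNFs we get $\theta_{n/2}<1.666^n$. Monotone $\Sigma_3^4$ circuits for Majority therefore need size $\Omega(1.2^n)$, while the eight-variable blocks give size $O(1.21^n)$. The best earlier bounds we know on $\theta_{n/2}$ are about $1.732^n$, from a random restriction followed by the branching bound $k^t$ (compare \cite{HJP95}), and $2^{3n/4}\approx1.682^n$ for NAE solutions, from the coding lemma of \cite{PPZ99}. For large $k$ our monotone circuit lower bound is $e^{(\pi^2/12-o_k(1))n/k}/\poly(n)$.

\paragraph{Hypergraph Tur\'an problems.} Theorem~\ref{thm:main} says that an $n$-vertex $3$-uniform hypergraph has at most $10^{n/5}$ maximum independent sets. For graphs the corresponding bound is the $3^{n/3}$ of Moon and Moser \cite{MM65}. For \emph{maximal} independent sets in $3$-uniform hypergraphs, the lower bound $10^{n/5}$ is due to Tomescu, and Lonc and Truszczy\'nski \cite{LT08} proved an upper bound of about $1.6702^n$ (see also \cite{CCGK15}). We lower the latter to $1.598^n$. We also show that for every $b$, disjoint copies of $\K_b$ are optimal among monotone formulas up to a factor $1.041^{n-t}$.

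\subsection{Proof Strategy}

We replace the transversal trees of \cite{GPPST24,GPST25} by the classical random greedy algorithm for independent sets. Jensen's inequality over the random order, used as in \cite{PPZ99}, gives Theorem~\ref{thm:allk}. When $t/n\to1$, the resulting rate agrees with a bound of Bodn\'ar \cite{Bod23} for fixed $n-t$. Bodn\'ar also solved the case $k=3$, $n-t=4$ asymptotically, using flag algebras.

For Theorem~\ref{thm:main} it is not enough to look at one solution, because the greedy algorithm gives some local configurations too little probability. We trace this loss to \emph{forks}: two $1$-variables, each with a unique critical clause, whose critical clauses share exactly one variable. The threshold condition forces a third clause next to every fork. As a result, a single swap leads to another solution in which some variable has two critical clauses, and the greedy algorithm favors such solutions. We show that the gains cover the losses on average.

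\section{Transversals and the RandomGreedy algorithm}\label{sec:prelim}

\subsection{Important definitions}

We view a monotone $k$-CNF as a hypergraph $H$ on its variable set $V$, with the clauses as edges. We assume there is no empty clause. An assignment is satisfying when its $1$-variables form a transversal, or equivalently when its set $S$ of $0$-variables is \emph{independent}, i.e., contains no edge. Minimal solutions correspond to maximal independent sets, and minimum-weight solutions to maximum ones. We write $S-a+v$ for $(S\setminus\{a\})\cup\{v\}$.

\begin{definition}[Blockers, cores and degrees]
Let $S$ be a maximal independent set. A \emph{blocker} of $v\notin S$ is a set $P\subseteq S$ such that $P+v$ is an edge. Every $v\notin S$ has one. The \emph{core} $Z_v$ is the intersection of the blockers of $v$. The \emph{degree} $d_a=d_a(S)$ of $a\in S$ is the number of $v\notin S$ with $a\in Z_v$.
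\end{definition}

\begin{fact}\label{fact:swap}
Let $S$ be a maximum independent set, $c\in S$ and $v\notin S$. Then $S'=S-c+v$ is independent if and only if $c\in Z_v$. In that case $d_v(S')=d_c(S)$.
\end{fact}

\begin{proof}
The first statement is the definition of the core. By it, both $d_c(S)+1$ and $d_v(S')+1$ count the vertices that extend $S-c=S'-v$ to a larger independent set.
\end{proof}

\subsection{The algorithm and its cost}

\rg{} gives each vertex an independent arrival time, exponentially distributed with rate $1$. Starting from the empty set, it adds the vertices in order of arrival, skipping each one that would complete an edge. Only the order matters, so a random permutation suffices. For a maximal independent set $S$, define its \emph{cost}
\[
\psi(S)=-\ln\prob[\text{\rg{} outputs }S].
\]

\begin{definition}[Schedule]
A \emph{schedule} for $S$ is a random vector $X\in(0,\infty)^S$ with a density, finite mean and finite differential entropy $h(X)$. The \emph{blocking time} of $v\notin S$ is
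\[
T_v=T_v(X)=\min_{P\text{ blocker of }v}\ \max_{a\in P}X_a ,
\]
where an empty maximum is $0$.
\end{definition}

\begin{lemma}\label{lem:schedule}
For every schedule, $\psi(S)\le-h(X)+\sum_{a\in S}\E X_a+\sum_{v\notin S}\E T_v$.
\end{lemma}

\begin{proof}
Suppose the vertices of $S$ arrive at times $x$ and each $v\notin S$ arrives after $T_v(x)$. By induction on time, the algorithm adds exactly the vertices of $S$. Hence
\[
e^{-\psi(S)}\ge\int\exp\Bigl(-\sum_{a\in S}x_a-\sum_{v\notin S}T_v(x)\Bigr)dx
\ge\E\,\frac{\exp\bigl(-\sum_aX_a-\sum_vT_v\bigr)}{f(X)},
\]
where $f$ is the density of $X$. Now apply Jensen's inequality.
\end{proof}

The schedule appears only in the analysis, so it may depend on $S$.

\section{Bounding $\psi$ for arbitrary width}

\begin{proof}[Proof of Theorem~\ref{thm:allk}]
Let $S$ be a maximal independent set of size $s$, and let $r$ be a positive continuous function on $[0,1]$. Put $x(\tau)=\int_0^\tau\frac{r(\sigma)}{1-\sigma}d\sigma$ and $X_a=x(\tau_a)$, with the $\tau_a$ independent and uniform on $(0,1)$. Then $h(X_a)=\int_0^1\ln x'=1+\int_0^1\ln r$ and $\E X_a=\int_0^1r$. Blockers have at most $k-1$ elements, so
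\[
\E T_v\le\int_0^1(1-\tau^{k-1})x'(\tau)\,d\tau=\int_0^1rg,\qquad g(\tau)=1+\tau+\dots+\tau^{k-2}.
\]
Lemma~\ref{lem:schedule} gives
\begin{equation}\label{eq:iid}
\psi(S)\le s\int_0^1(r-1-\ln r)+t\int_0^1rg .
\end{equation}
For $r=s/(s+tg)$ the right side is $s\ln B_k(t/s)$.
\end{proof}

\begin{corollary}\label{cor:numbers}
\begin{enumerate}
\item $B_4(1)^{1/2}<1.666$.
\item $B_k(1)^{1/2}=2e^{-(\pi^2/12+o(1))/k}$ as $k\to\infty$.
\item If $y>0$ and $b=2+2y$, then $B_3(y)<1.041\binom b2^{1/2}$.
\item An $n$-vertex hypergraph with edges of size at most $3$ has at most $1.598^n$ maximal independent sets.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Use $\ln z\le rz-1-\ln r$ with $z=2+\tau+\tau^2$ and $r=(2-\tau)/4$. Since $\int\ln r=-1$, we get $\ln B_4(1)\le\int rz=\frac{49}{48}$, and $e^{49/96}<1.666$.

(2) We have $\ln B_k(1)=2\ln2+\int_0^1\ln\bigl(1-\frac{\tau^{k-1}}{2-\tau}\bigr)d\tau$. Substitute $\tau=e^{-z/(k-1)}$. By dominated convergence, $k-1$ times the integral tends to $\int_0^\infty\ln(1-e^{-z})dz=-\pi^2/6$.

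(3) Here $\binom b2=(1+y)(1+2y)$. With $\rho=\frac{1+2y}{1+y}\in(1,2)$,
\[
\ln B_3(y)-\tfrac12\ln\tbinom b2=\frac{\rho\ln\rho}{\rho-1}-1-\frac{\ln\rho}2 .
\]
The derivative in $\rho$ is nonnegative because $\ln\rho\le(\rho-1/\rho)/2$. The value at $\rho=2$ is $\ln(2\sqrt2/e)<\ln1.041$.

(4) For $k=3$ and $r=0.4-0.158\tau$, both integrals in \eqref{eq:iid} are below $0.4684<\ln1.598$. So every maximal independent set is output with probability at least $1.598^{-n}$.
\end{proof}

For formulas with negations, a routine biased version of the argument of \cite{PPZ99} gives the same rate at high thresholds.

\begin{proposition}\label{prop:neg}
Let $k\ge2$, $0<t<n$, $s=n-t$ and $y=t/s$. Every $t$-threshold $k$-CNF has $\theta_t\le\bigl((1+o(1))B_k(y)\bigr)^s$, where $o(1)\to0$ as $y\to\infty$.
\end{proposition}

\begin{proof}
Process the variables at independent uniform times $\tau\in(0,1)$, and put $z=y(1-\tau^{k-1})$. Set the current variable to $1$ if a unit clause demands this. Otherwise set it to $0$ with probability $1/(1+z)$. In a weight-$t$ solution, each $1$-variable is the only true literal of some clause, so it is forced with probability at least $\tau^{k-1}$. By Jensen's inequality the solution is output with probability at least $e^{-sI}$, where
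\[
I=\int_0^1\bigl(\ln(1+z)+z\ln(1+1/z)\bigr)d\tau\le1+\int_0^1\ln(1+z)\,d\tau .
\]
Since $\ln B_k(y)=1+\int_0^1\ln(1-\tau+z)d\tau$, we have $I-\ln B_k(y)\le\int_0^1\ln\bigl(1+\frac1{y(1-\tau)}\bigr)d\tau\to0$.
\end{proof}

\section{Forks and swaps}\label{sec:forks}

From now on $H$ is $3$-uniform and $S$ is a \emph{maximum} independent set. Shorter clauses are dealt with at the end of Section~\ref{sec:k3}.

\begin{definition}[Simple and redundant vertices]
A vertex $v\notin S$ is \emph{simple} if it has exactly one blocker, and \emph{redundant} otherwise. The multigraph $G_S$ on $S$ has one \emph{link} for each simple vertex, joining the two elements of its blocker. We identify a simple vertex with its link. A \emph{bundle} is the set of all links between two given vertices.
\end{definition}

Note that at most $d_a$ links meet $a$. Put $\omega_a=1$ if $d_a\le4$, and $\omega_a=4/d_a$ otherwise.

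\begin{definition}[Forks]
A \emph{fork at $a$} is an unordered pair of links with blockers $\{a,c\}$ and $\{a,e\}$, where $c\ne e$. Its \emph{weight} is $\omega_c\omega_e$. Let $W(S)$ be the total weight of all forks.
\end{definition}

\begin{definition}[Ends and debt]
An \emph{end} of a redundant vertex $u$ is a vertex of $S$ that lies in all blockers of $u$ but exactly one. The \emph{debt} of $u$ is $D_u=\sum_{x\text{ end of }u}\min(d_x,4)$. Simple vertices have debt $0$. Let $D(S)=\sum_{u\notin S}D_u$.
\end{definition}

The \emph{swap graph} has the maximum independent sets as its vertices. Two of them are adjacent if one is obtained from the other by replacing one element.

\begin{lemma}\label{lem:transport}
For every connected component $\cC$ of the swap graph, $\sum_{S\in\cC}W(S)\le\sum_{S\in\cC}D(S)$.
\end{lemma}

\begin{proof}
Let $S\in\cC$, and let $\{u,v\}$ be a fork in which $u$ has blocker $\{a,e\}$ and $v$ has blocker $\{a,c\}$. The sets $S-a+u$ and $S-a+v$ are independent. Their union is larger than $S$, so it contains an edge, necessarily of the form $\{u,v,w\}$ with $w\in S-a$. Since $c\ne e$, we may assume $w\ne c$, after exchanging the names of the two links if needed.

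By Fact~\ref{fact:swap}, $S'=S-c+v$ belongs to $\cC$. With respect to $S'$, the vertex $u$ has the blockers $\{a,e\}$ and $\{v,w\}$. Any blocker of $u$ in $S'$ that avoids $v$ is also a blocker in $S$, and so equals $\{a,e\}$. Thus $u$ is redundant for $S'$, and $v$ is one of its ends.

Assign the fork to the tuple $(S',u,v,c)$. The tuple determines $S=S'-v+c$ and the fork. By Fact~\ref{fact:swap}, the weight of the fork is at most $\omega_c(S)=\omega_v(S')$, and for fixed $(S',u,v)$ there are at most $d_v(S')$ choices of $c$. The total weight assigned to $(S',u,v)$ is therefore at most $\min(d_v(S'),4)$.
\end{proof}

\section{Schedule Selection Criterion}\label{sec:schedule}

Fix $S$. Our schedule must lose nothing on $\K_5$, so we build it from the times at which \rg{} picks its two vertices of $\K_5$. Let $E_5$ and $E_4$ be independent exponential variables with rates $5$ and $4$. The \emph{pair law} is the distribution of the two numbers $E_5$ and $E_5+E_4$, listed in random order.

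Classify the vertices $a\in S$ by degree, and give each a \emph{scale} $\lambda_a$ and an \emph{allowance} $\kappa_a$:
\[
\begin{array}{l|ccc}
 &\text{light}&\text{middle}&\text{heavy}\\\hline
d_a&0,1,2&3,4&\ge5\\
\lambda_a&21/20&1&3/4\\
\kappa_a&0.013&0&-0.056
\end{array}
\]
Among the pairs of non-heavy vertices joined by at least two links, fix a maximal collection $M$ of disjoint pairs. A vertex is \emph{paired} if it is covered by $M$. A link is \emph{loose} if its blocker is not in $M$.

Draw $(Y_a,Y_b)$ from the pair law for each $\{a,b\}\in M$. Draw $Y_a$ from the marginal of the pair law for each unpaired $a$. All draws are independent. The schedule is $X_a=\lambda_aY_a$.

We use the constants
\[
\ell=\frac{\ln10}5=0.460517\ldots,\qquad
\zeta=\ell-\frac9{20}=0.010517\ldots,\qquad
\delta=\frac{13}{480}=0.027083\ldots,
\]
\[
\eta=\frac3{10}+\frac{1811}{1080}-\frac{\ln10}2-\frac{47\ln4}{81}=0.02116\ldots,\qquad
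\gamma=0.007 .
\]
The next two lemmas evaluate the terms of Lemma~\ref{lem:schedule} against a budget of $\ell$ per vertex. Their proofs are elementary integrations, given in Appendix~\ref{app}.

\begin{lemma}\label{lem:zeros}
With $\varphi(\lambda)=\frac{13}{40}(\lambda-1)-\ln\lambda$,
\[
-h(X)+\sum_{a\in S}(\E X_a-\ell)=\sum_{a\in S}\Bigl(\tfrac32\zeta+\varphi(\lambda_a)-\eta\,\one[a\text{ is unpaired}]\Bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:ones}
For every $v\notin S$,
\[
\E T_v-\ell\le\sum_{a\in Z_v}\bigl(\kappa_a-\tfrac12\zeta\bigr)+\delta\,\one[v\text{ is a loose link}]-\gamma D_v .
\]
The inequality is strict if $v$ is redundant.
\end{lemma}

\section{Bounding $\psi$ when $k=3$}\label{sec:k3}

We now show that forks account for all of the cost in excess of $\ell n$.

\begin{lemma}\label{lem:main}
Every maximum independent set $S$ satisfies
\[
\psi(S)\le\ell n+\gamma\bigl(W(S)-D(S)\bigr).
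\]
If equality holds, then no vertex is redundant and $G_S$ is a perfect matching with every link tripled.
\end{lemma}

\begin{proof}
Put $\beta_a=\frac12\zeta(3-d_a)+\varphi(\lambda_a)+\kappa_ad_a$. Since $\varphi(21/20)=-0.03254\ldots$ and $\varphi(3/4)=0.20643\ldots$, we have
\begin{equation}\label{eq:beta}
\begin{aligned}
&\beta_a<0\ \text{ if }d_a\le2, &&\beta_a=0\ \text{ if }d_a=3,\\
&\beta_a=-\zeta/2\ \text{ if }d_a=4,\qquad &&\beta_a<0.2223-0.0612\,d_a\ \text{ if }d_a\ge5.
\end{aligned}
\end{equation}
Let $L$ be the number of loose links. By Lemmas~\ref{lem:schedule}, \ref{lem:zeros} and~\ref{lem:ones}, it suffices to show that
\[
Q=\sum_{a\in S}\bigl(\beta_a-\eta\,\one[a\text{ is unpaired}]\bigr)+\delta L-\gamma W(S)\le0 .
\]
We distribute $Q$ as charge among the vertices of $S$. Each $a$ starts with its own term of the sum, minus $\gamma$ times the total weight of the forks at $a$. Then we apply two rules, in which
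\[
p_1=0,\qquad p_2=0.006,\qquad p_3=0.02,\qquad p_4=0.028 .
\]
\begin{enumerate}
\item[R1.] Each loose link carries charge $\delta$. If exactly one of its endpoints, say $c$, is heavy, then the other endpoint takes $\omega_c\delta/2$ and $c$ takes the rest. Otherwise each endpoint takes $\delta/2$.
\item[R2.] If $a$ is unpaired and non-heavy, and its bundle to $c$ has size $w\ge2$, then charge $\omega_cp_w$ moves from $a$ to $c$.
\end{enumerate}
Under R1, a non-heavy vertex takes exactly $\omega_c\delta/2$ for each loose link to $c$, and a heavy vertex $c$ takes at most $(2-\omega_c)\delta/2$ per link. Under R2, the receiver is heavy or paired, because $M$ is maximal. We check that no vertex ends with positive charge.

\medskip\noindent\textbf{Case 1: $a$ is heavy.}
Write $d=d_a$. The vertex $a$ is unpaired, and takes at most $d(2-4/d)\delta/2=(d-2)\delta$ under R1. By \eqref{eq:beta}, its charge before R2 is below $0.147-0.0341d$. Since $p_w\le0.007w$, it receives at most $\frac4d\cdot0.007d=0.028$ under R2. This settles $d\ge6$.

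If $d=5$, the relevant bundles have sizes at most $4$ and total size at most $5$. So $a$ receives at most $\frac45\max(p_4,p_3+p_2)=0.0224$, while its earlier charge is below $-0.0235$.

\medskip\noindent\textbf{Case 2: $a$ is paired.}
Here $\beta_a\le0$. A loose link from $a$ to $c$ forms a fork of weight $\omega_c$ with each of the at least two links from $a$ to its partner. Its net contribution is thus at most $\omega_c(\delta/2-2\gamma)<0$. This suffices unless $a$ receives charge under R2.

If it does, then $d_a=4$, and $a$ has exactly two bundles, both of size $2$ and both leading to non-heavy vertices. Its final charge is $-\zeta/2+\delta-4\gamma+p_2<-0.0001$.

\medskip\noindent\textbf{Case 3: $a$ is unpaired and non-heavy.}
All links at $a$ are loose. Let its bundles have sizes $w_1,\dots,w_m$ and lead to $c_1,\dots,c_m$, and write $\omega_i=\omega_{c_i}$. The final charge is
\[
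\beta_a-\eta+\sum_i\omega_i\bigl(w_i\delta/2-p_{w_i}\bigr)-\gamma\sum_{i<i'}\omega_i\omega_{i'}w_iw_{i'} .
\]
This is affine in each $\omega_i\in[0,1]$, so it is enough to show that it is negative when every $\omega_i$ is $0$ or $1$. Keep only the bundles with $\omega_i=1$, and let $j\le d_a\le4$ be their total size. We need
\[
\beta_a-\eta+j\delta/2<\sum_ip_{w_i}+\gamma\sum_{i<i'}w_iw_{i'} .
\]
For $j\le1$ the left side is negative. The other cases are in the table below, where $j=4$ forces $\beta_a=-\zeta/2$.
\[
\begin{array}{c|c|l}
j&\text{left side}&\text{right side, by bundle sizes}\\\hline
2&<0.006&(2)\colon0.006,\quad(1,1)\colon0.007\\
3&<0.0196&(3)\colon0.02,\quad(2,1)\colon0.02,\quad(1,1,1)\colon0.021\\
4&<0.0279&(4)\colon0.028,\quad(3,1)\colon0.041,\quad\text{others}\colon\ge4\gamma=0.028
\end{array}
\]

Hence $Q\le0$. Moreover, the final charge of $a$ is negative unless $a$ is paired, has degree $3$ and meets no loose link. Together with the strict part of Lemma~\ref{lem:ones}, this gives the statement about equality.
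\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=n-t$. If $s\le2$, brute force lists the solutions, and $\theta_t\le\binom ns\le10^{n/5}$. Equality then requires $n=5$, $s=2$ and all pairs independent, so that $F=\K_5$.

Suppose $s\ge3$. Replace each clause of width less than $3$ by all triples containing it. This does not change the independent sets of size at least $3$, so we may work with the resulting $3$-uniform hypergraph $H$. We may also assume $\theta_t>0$, so that $\theta_t$ counts the maximum independent sets of $H$.

\emph{The bound.} Let $\cC$ be a component of the swap graph. By Lemmas~\ref{lem:transport} and~\ref{lem:main}, the average of $\psi$ over $\cC$ is at most $\ell n$. By convexity,
\begin{equation}\label{eq:component}
\prob[\text{\rg{} outputs a member of }\cC]=\sum_{S\in\cC}e^{-\psi(S)}\ge|\cC|\cdot10^{-n/5}.
\end{equation}
Summing over the components gives $\theta_t\le10^{n/5}$.

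\emph{The algorithm.} Run \rg{} $\lceil2n\cdot10^{n/5}\rceil$ times. Whenever it returns a new set of size $s$, list the component of that set by breadth-first search, storing all sets found. This takes time $\poly(n)\cdot10^{n/5}$. By \eqref{eq:component}, some component is missed with probability at most $10^{n/5}e^{-2n}\le2^{-n}$.

\emph{Equality.} If $\theta_t=10^{n/5}$, then \eqref{eq:component} is tight for every component, so Lemma~\ref{lem:main} is tight for every $S$. Fix one $S$. Each matched pair of $G_S$ and its three links form a block of five vertices, and these blocks partition $V$.

Swap an element of $S$ for another vertex of the same block $B$, obtaining a maximum independent set $S'$. The vertices in the other blocks keep their blockers. Since $G_{S'}$ is also a tripled perfect matching, $S'\cap B$ blocks the other three vertices of $B$. Repeating this shows that every triple in $B$ is an edge.

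Every maximum independent set therefore has two vertices in each block, and by the count all such sets are independent. Any triple not inside a block lies in one of them, so $H$ has no further edges. Finally, $F$ had no short clause: there are at least two blocks, so its replacement would have produced a triple not inside a block. The converse is immediate.
\end{proof}

\section{Conclusion}

We determined the maximum number of minimum-weight solutions of a monotone $3$-CNF, together with the extremal formula. This falls short of the conjecture of \cite{GKP24} for $k=3$ in two ways. We do not prove optimality of $\K_b$ for $b\ge6$, where a factor of up to $1.041^{n-t}$ remains. We also do not allow negations, which may leave a $1$-variable without a blocker. For $k=4$, it is open whether $56^{n/8}$ is the true monotone bound at $t=\frac n2$.

\appendix

\section{Deferred proofs}\label{app}

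\subsection{The pair law}

Let $(Y,Y')$ follow the pair law. Its density is $10e^{-x-y-3\max(x,y)}$, and
\[
A(x):=\prob[Y>x]=\tfrac52e^{-4x}-\tfrac32e^{-5x},\qquad\prob[Y>x,\ Y'>x]=e^{-5x}.
\]
Also $\E Y=\frac{13}{40}$ and $\E\max(Y,Y')=\frac9{20}$. We will use that for all $x,y\ge0$,
\begin{equation}\label{eq:pqd}
\prob[Y>x,\ Y'>y]\ge A(x)A(y).
\end{equation}
To see this, write $e^{-3\max(x,y)}=\int_0^\infty3e^{-3w}\one[x<w]\one[y<w]\,dw$. Thus, given a suitable random threshold $w$, the two coordinates are independent rate-$1$ exponentials conditioned to lie below $w$. Both conditional tail probabilities are nondecreasing in $w$, so they are nonnegatively correlated.

\begin{proof}[Proof of Lemma~\ref{lem:zeros}]
From the density, $-h(Y,Y')=\ln10-2\cdot\frac{13}{40}-3\cdot\frac9{20}=\ln10-2$. The marginal density is $10e^{-4x}(1-\frac34e^{-x})$, and $e^{-Y}$ has distribution function $\frac52u^4-\frac32u^5$. Integrating by parts,
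\[
\E\ln\bigl(1-\tfrac34e^{-Y}\bigr)=-\ln4+\int_0^1\frac{\frac52u^4-\frac32u^5}{\frac43-u}\,du=\frac{47}{81}\ln4-\frac{1811}{1080}.
\]
Hence $-h(Y)=\frac12(\ln10-2)-\eta$. Scaling a coordinate by $\lambda$ adds $\ln\lambda$ to the entropy. So a paired vertex contributes
\[
\tfrac12(\ln10-2)-\ln\lambda_a+\tfrac{13}{40}\lambda_a-\ell=\tfrac32\zeta+\varphi(\lambda_a),
\]
and an unpaired vertex contributes $\eta$ less.
\end{proof}

\subsection{Bounding the blocking times}

\begin{proof}[Proof of Lemma~\ref{lem:ones}]
There are four cases.

\medskip\noindent\textbf{Case 1: $v$ is simple, with blocker $\{a,b\}\in M$.}
We need $\E T_v\le\frac9{20}+\kappa_a+\kappa_b$. Neither endpoint is heavy. If both are middle we have equality. If both are light, then $\E T_v=\frac9{20}+0.0225$.

Suppose only $a$ is light. Then $T_v\le\max(Y_a,Y_b)+\frac1{20}Y_a\one[\frac{21}{20}Y_a>Y_b]$. Splitting according to which coordinate is larger, and using $\prob[E_4<z]\le4z$,
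\[
\E\bigl[Y_a\one[\tfrac{21}{20}Y_a>Y_b]\bigr]=\tfrac9{40}+\tfrac12\E\bigl[E_5\one[E_4<E_5/20]\bigr]\le\tfrac9{40}+\tfrac1{10}\E E_5^2=0.233 .
\]
So $\E T_v<\frac9{20}+0.013$.

\medskip\noindent\textbf{Case 2: $v$ is a loose link, with blocker $\{a,b\}$.}
We need $\E T_v\le\frac9{20}+\delta+\kappa_a+\kappa_b$. Now $Y_a$ and $Y_b$ are independent. With $\lambda=\lambda_a$ and $\mu=\lambda_b$,
\begin{align*}
\E T_v&=\frac{13}{40}(\lambda+\mu)-\int_0^\infty A(x/\lambda)A(x/\mu)\,dx\\
&=\frac{13}{40}(\lambda+\mu)-\frac{161}{80}\cdot\frac{\lambda\mu}{\lambda+\mu}+\frac{15}4\Bigl(\frac{\lambda\mu}{4\lambda+5\mu}+\frac{\lambda\mu}{5\lambda+4\mu}\Bigr).
\end{align*}
For $\lambda=\mu=1$ this is $\frac{229}{480}=\frac9{20}+\delta$. The other cases are below, with $\E T_v$ rounded up and the required bound rounded down.
\[
\begin{array}{l|ccccc}
(\lambda,\mu)&(\frac34,\frac34)&(\frac34,1)&(\frac34,\frac{21}{20})&(1,\frac{21}{20})&(\frac{21}{20},\frac{21}{20})\\[2pt]\hline
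\E T_v&0.35782&0.42072&0.43395&0.48913&0.50094\\
\text{required}&0.36508&0.42108&0.43408&0.49008&0.50308
\end{array}
\]

\medskip\noindent\textbf{Case 3: $v$ is redundant, with $Z_v=\{a\}$.}
Choose two blockers $\{a,p\}$ and $\{a,q\}$, and let $\mu=\max(1,\lambda_p,\lambda_q)$. Then $T_v\le\max(\lambda_aY_a,\mu\min(Y_p,Y_q))$. At most one pair among $a,p,q$ belongs to $M$. In each of the possible cases, \eqref{eq:pqd} and its consequence $A(y)^2\le e^{-5y}$ give
\[
\prob[Y_a\le x,\ Y_p>y,\ Y_q>y]\le(1-A(x))e^{-5y}.
\]
Therefore $\E T_v\le\E\max(\lambda_aY,\mu E)$, where $E$ is an exponential variable of rate $5$ independent of $Y$. This is at most $\Psi(\lambda_a)+(\mu-1)/5$, where
\[
\Psi(\lambda)=\E\max(\lambda Y,E)=\frac{13\lambda}{40}+\frac15-\frac{5\lambda}{2(4+5\lambda)}+\frac{3\lambda}{10(1+\lambda)} .
\]
If $v$ has exactly two blockers, its ends are $p$ and $q$. Otherwise it has no ends. So $D_v\le8$, and $D_v\le6$ if $\mu>1$, because then $p$ or $q$ is light. As $(\mu-1)/5\le0.01<2\gamma$, in both situations
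\[
\E T_v+\gamma D_v\le\Psi(\lambda_a)+8\gamma .
\]
For $\lambda_a=\frac34,1,\frac{21}{20}$ the right side is below $0.3864$, $0.4533$, $0.4672$ respectively. The required bounds $\ell-\zeta/2+\kappa_a$ exceed $0.3992$, $0.4552$, $0.4682$.

\medskip\noindent\textbf{Case 4: $v$ is redundant, with $Z_v=\varnothing$.}
We need $\E T_v+\gamma D_v<\ell$. The blockers of $v$ either include two disjoint pairs or form a triangle. Choose such a subfamily, and let $T$ be the blocking time it gives for the unscaled times $Y$. Fix $x$, and put
\[
G=1-A(x),\qquad G_2=\prob[Y\le x,\ Y'\le x]=1-2A(x)+e^{-5x}\ge G^2 .
\]
We claim that $\prob[T\le x]\ge2G^2-G_2^2$. Say that a blocker is \emph{complete} if both of its times are at most $x$.
\begin{itemize}
\item Suppose there are two disjoint blockers and one of them is in $M$. They are complete independently, each with probability at least $G^2$. So $\prob[T\le x]\ge2G^2-G^4$.
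\item Suppose there are two disjoint blockers and neither is in $M$. Each is complete with probability $G^2$, and both are complete with probability $G^4$, $G^2G_2$ or $G_2^2$. The claim follows by inclusion-exclusion.
\item For a triangle on $a,b,c$, we may assume that $Y_c$ is independent of $(Y_a,Y_b)$. Let $R\le G_2$ be the probability that $\{a,b\}$ is complete. Then $\prob[T\le x]=R+2(G-R)G\ge2G^2-R^2$, since $1-2G+R\ge0$.
\end{itemize}
This proves the claim. Integrating,
\[
\E T\le\int_0^\infty\bigl(2A^2+2e^{-5x}-4Ae^{-5x}+e^{-10x}\bigr)dx=\frac{241}{720}<0.3348 .
\]

A vertex with $m\ge3$ blockers has at most $2m/(m-1)\le3$ ends, so its debt is at most $12$. If $v$ has exactly two blockers, its ends are their four elements. Hence $D_v\le16$, and $D_v\le14$ if the chosen blockers contain a light vertex.

If they contain no light vertex, then $T_v\le T$ and $\E T_v+\gamma D_v<0.3348+0.112<\ell$. Otherwise $T_v\le\frac{21}{20}T$ and $\E T_v+\gamma D_v<0.3516+0.098<\ell$.
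\end{proof}

\end{document}
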